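\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithmic}
\usepackage[ruled]{algorithm}
\floatname{algorithm}{Listing}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Optimal Embedding Into Star Metrics in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a Las Vegas algorithm that embeds an $n$-point integer metric into a star, without shrinking any distance and with minimum dilation, in expected time linear in the size of the distance matrix. The time is $O(n^2)$ for polynomially bounded distances, and $O(n^2\lceil\log U/\log n\rceil)$ word operations for distances up to any $U\le 2^n$. Both bounds are optimal. For arbitrary real distances, $O(n^2)$ expected time suffices to come within a factor $1+2^{-\log^{1.3}n}$ of the minimum dilation. Unlike the $O(n^3\log^2 n)$-time algorithm of Eppstein and Wortman, ours is not strongly polynomial. Along the way we compute negative-weight shortest paths and minimum cycle means in $O(n^2)$ expected time for polynomially bounded integer weights.
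\end{abstract}

\section{Introduction}

Let $d$ be a metric on the sites $1,\dots,n$. A \emph{star} for $d$ joins each site $v$ to a new hub by an edge of length $c_v\ge0$, in such a way that $c_u+c_v\ge d_{uv}$ for all $u,v$. Its \emph{dilation} is
\[ \max_{u\ne v}\frac{c_u+c_v}{d_{uv}}, \]
and we write $\lambda^*$ for the smallest dilation of any star. Eppstein and Wortman~\cite{EW09} showed how to find an optimal star in $O(n^3\log^2n)$ time. We show that, for integer distances of up to $n$ bits, it can be found in expected time proportional to the time needed to read them. For distances of $O(\log n)$ bits this is $O(n^2)$. Three lines of research bear on this result.

\smallskip\noindent
{\bf Ratio cycles.} The algorithm of~\cite{EW09} computes $\lambda^*$ as the smallest parameter value at which a dense directed graph has no negative cycle. This is a form of the minimum ratio cycle problem, for which Bringmann, Hansen, and Krinninger~\cite{BHK} obtained the strongly polynomial bound $n^3/2^{\Omega(\sqrt{\log n})}$.

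\smallskip\noindent
{\bf Negative-weight shortest paths.} One candidate dilation can be tested by one shortest path computation. For real weights this now takes $n^{2+o(1)}$ time~\cite{KS,LLZ,HLLZ}. For integer weights, Bernstein, Nanongkai, and Wulff-Nilsen~\cite{BNW} gave a near-linear algorithm, which has since been accelerated~\cite{BCF,LMR} and derandomized~\cite{HJS,Li,Duong}. Binary search with the algorithm of Li, Mowry, and Rao~\cite{LMR} finds an optimal star for polynomially bounded integer distances in $O(n^2\log^3n\log\log n)$ time. These integer algorithms go through logarithmically many scales and read every edge at each scale. To reach $O(n^2)$ we must handle each scale in $O(n^2/\log n)$ time.

\smallskip\noindent
{\bf Preprocessed matrices.} Fredman~\cite{Fredman} and Chan~\cite{Chan} saved logarithmic factors in min-plus multiplication by grouping rows according to differences of their entries. Larsen and Williams~\cite{LW} answered online Boolean matrix-vector queries by remembering nearly empty rectangles together with their exceptional entries. We use both ideas. In our setting, however, the queries are online and preprocessing may spend only constant time per entry.

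\smallskip
Our approach is as follows. Sections~\ref{sec:lp} and~\ref{sec:reduction} reduce each bit of $\lambda^*$ to a constant number of shortest path problems that share one matrix. Section~\ref{sec:search} covers almost all of this matrix by boxes with simple lower bounds, which lets Dijkstra's algorithm skip all but about $n^2/\log^2n$ edges. Sections~\ref{sec:split} and~\ref{sec:recursion} solve each problem by recursion on overlapping vertex sets. The recursion follows the plan of~\cite{BNW,BCF}, with geometric radii as in~\cite{Bartal} and with the padding and merging of Li~\cite{Li}.

These ingredients are not quite enough, because the boxes save little on subproblems with about $n/\log n$ vertices. We therefore treat each box as an extra vertex and send it only to the subproblems containing that vertex. Most edges then disappear from most subproblems, and one bit of $\lambda^*$ costs $n^2/\log^{4/3-o(1)}n$ time. Section~\ref{sec:exact} recovers the exact star, and Theorem~\ref{thm:main} collects the results.

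\section{Linear Programming Formulation}
\label{sec:lp}

In this section we recall the formulation of~\cite{EW09} and fix our terminology. We state it for any symmetric nonnegative matrix $a$ with positive off-diagonal entries, since we will perturb $d$.

\begin{definition}
A vector $c$ is \emph{feasible for $(a,\lambda)$} if $c_u+c_v\ge a_{uv}$ for all $u,v$, and $c_u+c_v\le\lambda a_{uv}$ for all $u\ne v$. The graph $G_a(\lambda)$ has vertices $\underline v$ and $\overline v$ for each site $v$. It has a \emph{fixed} edge $(\underline u,\overline v)$ of weight $-a_{uv}$ for all $u,v$, and a \emph{parametric} edge $(\overline u,\underline v)$ of weight $\lambda a_{uv}$ for all $u\ne v$.
\end{definition}

The vectors feasible for $(d,\lambda)$ are the stars of dilation at most $\lambda$. A \emph{potential} for edge weights $w$ is a function $\phi$ with $\phi(v)-\phi(u)\le w(u,v)$ on every edge. One exists if and only if no cycle is negative.

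\begin{lemma}[\cite{EW09}]
\label{lem:ew}
If $c$ is feasible for $(a,\lambda)$, then $\phi(\underline v)=c_v$, $\phi(\overline v)=-c_v$ is a potential for $G_a(\lambda)$. If $\phi$ is a potential for $G_a(\lambda)$, then $c_v=(\phi(\underline v)-\phi(\overline v))/2$ is feasible.
\end{lemma}

\begin{proof}
The first claim restates the constraints. For the second, average the inequalities of the two edges obtained by exchanging $u$ and $v$. \qed
\end{proof}

A \emph{search} takes a weighted graph, a potential, and finite labels $\pi$, and replaces each $\pi(v)$ by $\min_u(\pi(u)+\dist(u,v))$. It is one run of Dijkstra's algorithm on the reduced weights. A \emph{relaxation} does the same using only paths of at most one edge. It needs no potential, since it is a search from one copy of the vertices to another. We count relaxations, and searches in the reversed graph, as searches.

Unless stated otherwise, arithmetic operations, comparisons, and random choices of $O(\log n)$ bits take unit time. We assume that $n$ exceeds a suitable constant, put $L=\lceil\log_2n\rceil$, and let $O^*(\cdot)$ hide powers of $\log L$.

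\section{Reduction to the Rebate Problem}
\label{sec:reduction}

In this section we reduce the approximation of $\lambda^*$ to a sequence of problems on one graph, each described by only $O(n)$ numbers.

\begin{definition}
A matrix $a$ is \emph{generic} if $a_{ij}+a_{i'j'}\ne a_{ij'}+a_{i'j}$ whenever $i\ne i'$ and $j\ne j'$. A \emph{block} is a set of edges $E\subseteq I\times J$, with a generic matrix $a$ defined on all of $I\times J$. We identify edges with matrix entries. Edge weights are \emph{admissible} if on each block they have the form $\sigma a_{uv}+p_u+q_v$ with $\sigma>0$.
\end{definition}

\begin{definition}
Let $G$ be a loopless graph consisting of at most two blocks. An instance of the \emph{rebate problem} consists of admissible lengths $\ell>0$ and a rebate $b_v>0$ for each vertex. It is \emph{safe} if $\ell(C)\ge2b(C)$ for every cycle $C$. A solution is a potential for the weights $w(u,v)=\ell(u,v)-b_v$. On an instance that is not safe, an algorithm may instead report failure.
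\end{definition}

Fix $0<\varepsilon\le1/2$, let $\zeta=\varepsilon/5$, and let $d_{\min}$ be the smallest positive distance. We put $a_{uv}=d_{uv}+\xi uv$, where $\xi$ is $\zeta d_{\min}/n^8$ times a random integer in $[1,n^6]$. Each of the at most $n^4$ genericity conditions excludes at most one value of $\xi$. So with probability at least $1-n^{-2}$ the fixed and parametric edges form two blocks, with matrices $-a$ and $a$.

If $c$ is feasible for $(d,\lambda)$, then adding $\zeta d_{\min}/2$ to each entry makes it feasible for $(a,\lambda+\zeta)$. If $c$ is feasible for $(a,\lambda)$, then $c$ is positive and is feasible for $(d,(1+\zeta)\lambda)$. Let $\lambda_a\le\lambda^*+\zeta$ be the least feasible parameter for $a$.

\begin{lemma}
\label{lem:step}
Given $c$ feasible for $(a,\lambda)$ and $0<\delta<\lambda$, we can describe in $O(n)$ time an instance whose solutions give potentials for $G_a(\lambda-\delta)$. It is safe if $\lambda\ge\lambda_a+3\delta$.
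\end{lemma}

\begin{proof}
Let $\gamma=\delta/\lambda$. Give both copies of $v$ the rebate $2\gamma c_v$, and put
\begin{align*}
\ell(\underline u,\overline v)&=c_u+c_v-a_{uv}+\gamma c_v,\\
\ell(\overline u,\underline v)&=(1-\gamma)(\lambda a_{uv}-c_u-c_v)+\gamma c_v.
\end{align*}
These lengths are positive and admissible. Let $\psi(\underline v)=c_v$ and $\psi(\overline v)=-(1-\gamma)c_v$. Then $w(x,y)$ equals the weight of $(x,y)$ in $G_a(\lambda-\delta)$ plus $\psi(x)-\psi(y)$. Hence adding $\psi$ to a solution gives the required potential.

Let $S$ be the sum of $a$ over the parametric edges of a cycle $C$. These edges cover each vertex of $C$ once, so $b(C)\le2\gamma\lambda S=2\delta S$. Also $w(C)\ge(\lambda-\delta-\lambda_a)S$. If $\lambda\ge\lambda_a+3\delta$, it follows that $w(C)\ge b(C)$, which is safety. \qed
\end{proof}

\begin{theorem}
\label{thm:reduction}
A star, and an upper bound $\bar\lambda\le(1+\varepsilon)\lambda^*$ on its dilation, can be found in $O(n^2)$ time plus $O(\log(1/\varepsilon))$ rounds. Each round uses one search, one instance of the rebate problem, and $O(n)$ further time. The instances are distinct members of a list of length $O(\log(1/\varepsilon))$ that is determined before the first round.
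\end{theorem}

\begin{proof}
Let $p$ belong to a closest pair, and let $\lambda_0$ be the dilation of the star $c_v=d_{vp}$. If $c^*$ is optimal, then $d_{up}+d_{vp}\le c^*_u+c^*_v+2c^*_p\le3\lambda^*d_{uv}$ for $u\neq v$. So $\lambda_0\le3\lambda^*$. Start with $\lambda=\lambda_1$ and $\delta=\lambda_1/6$, for any $\lambda_1\in[2\lambda_0,8\lambda_0]$. We maintain that $\lambda$ is a multiple of $\delta$ in $[\lambda_a,\lambda_a+6\delta]$ and that we know a potential for $G_a(\lambda)$.

Each round begins with a search in $G_a(\lambda)$ from all-zero labels. By Lemma~\ref{lem:ew} this gives a feasible $c$ that depends only on $\lambda$. We then try the instance of Lemma~\ref{lem:step}. On success we subtract $\delta$ from $\lambda$. On failure, or if $\lambda=\delta$, we have $\lambda<\lambda_a+3\delta$ and we halve $\delta$. Each value of $\delta$ allows at most seven values of $\lambda$, and $(\lambda,\delta)$ determines the instance.

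We stop when $6\delta\le\zeta\lambda_1/24$, which is at most $\zeta\lambda^*$. The current potential then gives a star of dilation at most $\bar\lambda=(1+\zeta)\lambda\le(1+\zeta)(1+2\zeta)\lambda^*\le(1+\varepsilon)\lambda^*$. \qed
\end{proof}

\section{Searching Without Reading Every Edge}
\label{sec:search}

We now preprocess the blocks so that searches become fast. From here through Section~\ref{sec:recursion}, $n$ is the number of vertices. Put $\eta=L^{-3}$ and $R=\lceil3\log_2L\rceil$.

\begin{definition}
A \emph{box} $B$ consists of a rectangle $I_B\times J_B$, a set $E_B$ of entries in it, and numbers $\alpha_i,\beta_j$ such that $a_{ij}\ge\alpha_i+\beta_j$ on $E_B$. Let $x,y$ be vectors with values in $\mathbb R\cup\{-\infty\}$. Whenever $\alpha_i+\beta_j\le x_i+y_j$ for some $(i,j)\in I_B\times J_B$, we call row $i$ and column $j$ \emph{open} in $B$.
\end{definition}

A box for $a$ is also a box for any admissible weights, after scaling and shifting $\alpha$ and $\beta$. Applying the same change to $x$ and $y$ preserves openness, so the next lemma holds for admissible weights as well.

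\begin{lemma}
\label{lem:boxes}
Given a block $E\subseteq I\times J$, we can in expected time $O(|E|)+n^{1+o(1)}$ draw a \emph{pool} of at most $L^8$ independent uniform columns, and partition $E$ into $n^{o(1)}$ boxes and a \emph{residue}, with the following properties.
\begin{enumerate}
\item The residue has expected size $O^*(\eta|I||J|)$. Each pair $(i,j)$ lies in the rectangles of at most $R$ boxes.
\item Let $y$ be independent of the construction. Let $x$ be any vector with $x_i+y_p\le a_{ip}$ for all $(i,p)\in E$ with $p$ in the pool. Let $\omega(i)$ be the number of open columns, summed over the boxes with $i\in I_B$. Then, for a fixed $\kappa=O^*(1/L)$,
\[ \Ex\sum_{i\in I}\max\{0,\ \omega(i)-\kappa|J|\}\le O^*(\eta|I||J|)+n^{1+o(1)}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
We describe one stage, which defers at most half of the entries. We repeat it on the deferred entries with fresh randomness, $R$ times in all, and put the last deferred entries in the residue. Let $s=\lceil L/(\log L)^2\rceil$.

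\emph{Pivots.} Draw $L^7$ pool columns and a sample $Q$ of $L^{13}$ rows, independently and uniformly. The \emph{pivots} of row $i$ are the first $s$ pool draws $p$ with $(i,p)\in E$. Rows with fewer than $\eta|J|$ entries, or fewer than $s$ such draws, go to the residue. By Chebyshev's inequality, a row with at least $\eta|J|$ entries does so with probability at most $\eta$.

For a column $j$ and a pool column $p$, let
\[ T_{jp}=\{a_{qj}-a_{qp}:q\in Q\}\cup\{-2\max|a|\}. \]
The \emph{thresholds} of $(i,j)$ are the numbers $a_{ip}+t$, indexed by the pairs $(p,t)$ in which $p$ is a pivot of $i$ and $t\in T_{jp}$. The \emph{rank} of an entry is the number of its thresholds that are at most $a_{ij}$. It is at least one.

\emph{Classes.} The order of thresholds $(p,t)$ and $(p',t')$ is decided by comparing $a_{ip}-a_{ip'}$ with $t'-t$. For each pair $p,p'$, sort the numbers $t'-t$ arising from all columns $j$. Choose $L^{32}$ splitters so that each open interval they leave contains at most an $L^{-32}$ fraction of these numbers. Put two rows in the same \emph{class} if they have the same pivots and their differences $a_{ip}-a_{ip'}$ compare in the same way with all the splitters.

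A set of $h$ hyperplanes in $\mathbb R^s$ has at most $(2h+1)^s$ sign patterns. So there are $L^{O(s)}=n^{o(1)}$ classes. Call a column \emph{regular} for a class if its thresholds have the same order, including ties, in every row of the class. Otherwise one of its numbers $t'-t$ lies in the open interval containing the corresponding differences of the class. Thus at most $s^2(L^{13}+1)^2L^{-32}|J|\le\eta|J|$ columns are irregular for a class. Their entries in the class go to the residue.

\emph{Boxes.} Let $e_\tau\ge\eta|\tau||J|$ be the number of entries of $E$ in the rows of class $\tau$, and let $h_\tau=\lfloor e_\tau/(2|J|)\rfloor$. Consider the entries of $\tau$ in a regular column $j$. If there are at most $h_\tau$, defer them all. Otherwise let $\rho$ be their $(h_\tau+1)$st smallest rank, and let $(p,t)$ be the $\rho$th threshold. Defer the entries of rank below $\rho$. Put the others in the box named $(\tau,p)$, with row set $\tau$, $\alpha_i=a_{ip}$, and $\beta_j=t$. At most $e_\tau/2$ entries of $\tau$ are deferred, and the rectangles of one stage are disjoint.

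We find $\rho$ by quickselect. Only the splitting entries need their ranks computed, since any other rank can be compared with a given rank by testing two thresholds. This takes expected constant time per entry, plus polylogarithmic time per class and column. The remaining work is $O(|E|)+n^{1+o(1)}$.

\emph{Open columns.} Suppose column $j$ is open in box $(\tau,p)$ because $a_{ip}+t\le x_i+y_j$. Let $(i',j)$ be one of its entries in $\tau$ of rank at most $\rho$; there are more than $h_\tau$ of these. Let $p'$ be a pivot with $y_{p'}$ finite. We claim that no $t'\in T_{jp'}$ satisfies
\begin{equation}
\label{eq:gap}
y_j-y_{p'}<t'\le a_{i'j}-a_{i'p'}.
\end{equation}
Otherwise $a_{ip'}+t'>x_i+y_j\ge a_{ip}+t$. By regularity, threshold $(p',t')$ exceeds the $\rho$th threshold in row $i'$ too. As it is at most $a_{i'j}$, the rank of $(i',j)$ exceeds $\rho$, a contradiction. So $(i',j)$ is of one of three types.
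\begin{enumerate}
\item[(i)] $a_{i'j}-y_j<a_{i'p'}-y_{p'}$ for every pivot $p'$.
\item[(ii)] $a_{i'j}-a_{i'p'}=y_j-y_{p'}$ for some pool column $p'$.
\item[(iii)] $a_{i'j}-a_{i'p'}>y_j-y_{p'}$ for some pool column $p'$, but no $t'\in T_{jp'}$ satisfies~\eqref{eq:gap}.
\end{enumerate}
If the pool is extended indefinitely, the pivots of a row are independent uniform choices among its entries. So the probability that more than a $\kappa_0=6(\ln L)/s$ fraction of the row has type (i) is at most $e^{-\kappa_0s}=\eta^2$. By genericity, each pair $j\ne p'$ gives at most one entry of type (ii), so there are $n^{1+o(1)}$ such entries. For type (iii), fix $j,p'$ and sort the rows whose difference exceeds $y_j-y_{p'}$ by that difference. The $k$th row qualifies only if $Q$ misses the first $k$. Thus at most $|I|/L^{13}$ rows qualify in expectation, for a total of $\eta^2|I||J|$ entries.

Class $\tau$ therefore has at most $\kappa_0e_\tau+f_\tau$ entries of these types, where $f_\tau\geq 0$ and $\Ex\sum f_\tau\le2\eta^2|I||J|+n^{1+o(1)}$. Each open column accounts for more than $e_\tau/(2|J|)$ of them. Hence $\tau$ has at most $2\kappa_0|J|+2f_\tau/(\eta|\tau|)$ open columns. Summing over rows and stages proves the lemma with $\kappa=2R\kappa_0$. \qed
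\end{proof}

Applying the lemma once to columns and once to rows saves nearly a factor of $L^2$.

\begin{theorem}
\label{thm:search}
A block $E\subseteq I\times J$ can be given a \emph{search structure} in expected time $O(|E|)+n^{1+o(1)}$, so that the following holds. Let $H$ consist of some explicitly listed edges and of $n^{o(1)}$ restrictions $E\cap(I'\times J')$ of such blocks, with admissible weights. A search in $H$ whose input is independent of the structures takes expected time $n^{1+o(1)}$, plus $O(1)$ per explicit edge, plus
\begin{equation}
\label{eq:cost}
O^*\!\left(\min\left\{\frac{|I||J|}{L^2},\ \frac{|I||J'|}{L}\right\}+\eta|I||J|\right)
\end{equation}
per block. The edges of weight less than a given $\Theta$ can be listed in the same expected time, plus $O(L^8)$ per edge listed.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:boxes} with rows and columns exchanged, obtaining \emph{outer} boxes. Apply it again within each outer box, obtaining \emph{inner} boxes. A table records the inner box of each entry. All residues are treated as explicit edges.

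We run Dijkstra's algorithm with a Fibonacci heap on the nonnegative reduced weights, ignoring rows outside $I'$ and columns outside $J'$. An entry is read and relaxed only when its row has been \emph{marked} in its outer box and its column has been marked in its inner box.

The \emph{alarm} of a box is the minimum of $\pi(i)+\alpha_i+\beta_j$ over its settled rows $i$ and unsettled columns $j$. For an outer box we use only unmarked rows, and for an inner box only unmarked columns. Each alarm is a sum of two heap minima. If the least alarm is below the least unsettled label, we mark the row or column responsible. Otherwise we settle the vertex with that label. There are $n^{1+o(1)}$ events, each taking $n^{o(1)}$ time apart from reading entries.

An unread edge from a settled $i$ to an unsettled $j$ forces some alarm to be at most $\pi(i)$ plus its weight. So the least alarm or unsettled label is a lower bound on the final label of every unsettled vertex. This proves correctness. It also shows that everything we mark is open for $x_i=-\pi(i)$ and $y_j=\pi(j)$, where $\pi$ denotes the final labels and ignored rows and columns get $-\infty$. These vectors satisfy $x_i+y_j\le w(i,j)$ throughout $E$, and they do not depend on the structures.

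Let $o_B$ be the number of open rows of an outer box $B$, and let $\omega_B$ count open columns in its inner boxes. We examine at most $\sum_B\sum_{i\text{ open in }B}\omega_B(i)$ pairs. In the following bounds we omit terms of total expectation $O^*(\eta|I||J|)+n^{1+o(1)}$. The outer application of the lemma gives
\[ \sum_Bo_B|J_B\cap J''|\le\kappa|I||J''|\qquad\text{for every }J''\subseteq J. \]
The inner applications bound the number of pairs by $\kappa\sum_Bo_B|J_B|\le\kappa^2|I||J|$. Since $\omega_B(i)\le R|J_B\cap J'|$, this number is also at most $R\kappa|I||J'|$. This proves~\eqref{eq:cost}.

For listing, take $x_i=\Theta$ and $y_j=0$ on $I'$ and $J'$, and call the entries sought \emph{light}. Scan in full every column with a light entry in a row of the outer pool, and then ignore it. Within each outer box, do the same for every row with a light entry in a column of that box's pool. The lemma now applies as before, and each remaining light entry outside the residues has an open row and an open column. A line of length $h$ with $k$ light entries is scanned with probability at most $L^8k/h$. So the scans cost $O(L^8)$ per light entry in expectation. \qed
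\end{proof}

\section{Splitting a Graph}
\label{sec:split}

In this section we divide a subgraph $\Gamma$ of an instance, with vertex set $X$ and $|X|>10$, into five overlapping parts. The construction has a large parameter $m$. Put $D=\lceil20\ln m\rceil+1$ and $K=40D$, and let $C$ be a sufficiently large constant.

Let $M$ be twice the sum of all rebates. Here $\dist$ denotes distance under $\ell$ in $\Gamma$, after adding a virtual edge of length $M$ from every vertex to every other. A search simulates these edges by capping its initial labels at their minimum plus $M$.

Sample a multiset $Z$ of $\lceil C\log m\rceil$ vertices. Let $f(u)$ be the least number such that $\dist(u,z)\le f(u)$ for at least $70\%$ of the $z\in Z$. Define $f'(u)$ in the same way from $\dist(z,u)$. Let $r$ minimize $\max(f,f')$, let $\Delta$ be the minimum, and put $\Theta=\Delta/\lceil C\log m\rceil$. Define
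\[ F_1=\dist(r,\cdot)-3\Delta,\qquad F_2=\dist(\cdot,r)-3\Delta,\qquad F_3=f-\Delta/2. \]

Next sample $m$ \emph{candidates} from $X$, or take all of $X$ if $m\ge|X|$. Let $q_1,q_2,\dots$ be the candidates with $f(q_i)\ge\Delta/2$. Give each an independent radius $\rho_i$, equal to $\Theta$ times a geometric variable on $\{1,2,\dots\}$ with stopping probability $1/100$. Put
\[ F_4=\min\Bigl\{2\Theta,\ \min_{i\le k}\bigl(\dist(q_i,\cdot)-\rho_i\bigr)\Bigr\}, \]
where $k$ is least such that $F_4\le0$ on at least $|X|/20$ vertices. If there is no such $k$, use all the $q_i$ and call $F_4$ \emph{exhausted}. Define $F_5$ symmetrically, using $f'$ and $\dist(\cdot,q_i)$. The functions
\begin{equation}
\label{eq:potentials}
0,\quad F_1,\quad -F_2,\quad -F_3,\quad F_4,\quad -F_5
\end{equation}
are potentials for $\ell$ on $\Gamma$. We repeat the construction until $\Delta>0$ and each of the sets $\{\max(F_1,F_2)>0\}$, $\{F_4\le\Theta\}$, and $\{F_5\le\Theta\}$ has at most $0.95|X|$ vertices.

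Finally divide $(0,\Theta]$ into $K$ bands of width $\theta=\Theta/K$. A vertex \emph{meets} a band if one of its five values $F_i$ lies in it. At least half of the bands are met by at most $10|X|/K$ vertices. Choose one of these bands, $(t,t+\theta]$, uniformly at random.

\begin{definition}
A \emph{point} is a vertex, or any other object given values $F_1,\dots,F_5$ before $t$ is chosen. It is \emph{low} for $F_i$ if $F_i\le t+\theta$, and \emph{high} if $F_i>t$. It is \emph{central} if it is low for both $F_1$ and $F_2$. The five \emph{children} consist of
\begin{enumerate}
\item the points high for $F_1$ or for $F_2$;
\item the central points high for $F_3$ and low for $F_4$;
\item the central points high for $F_3$ and high for $F_4$;
\item the central points low for $F_3$ and low for $F_5$;
\item the central points low for $F_3$ and high for $F_5$.
\end{enumerate}
The third child is \emph{thin} if $F_4$ is exhausted, and the fifth is thin if $F_5$ is exhausted.
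\end{definition}

\begin{lemma}
\label{lem:split}
The split takes an expected $O(\log m)$ searches in $\Gamma$, and has these properties.
\begin{enumerate}
\item Each child that is not thin has at most $0.95|X|$ vertices. Together the children have at most $(1+1/D)|X|$ vertices.
\item Over the choice of $t$, each point lies in at most $1+1/D$ children in expectation.
\item The thin children span $O(|X|^2/m)$ edges of length less than $\Theta$ in expectation, and none if $m\ge|X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
One attempt takes $O(\log m)$ searches, using binary search for $k$. By Hoeffding's inequality and a union bound, the following all hold with probability at least $0.9$. For each candidate $q$, at most $0.75|X|$ vertices have $\dist(q,\cdot)<f(q)$, and likewise for $f'$. For each $z\in Z$, every ball $\{v:\max(\dist(z,v),\dist(v,z))\le\rho\}$ that contains $40\%$ of $Z$ contains $30\%$ of $X$. In addition, with probability at least $0.9$, each $\rho_i/\Theta$ is below $(C\log m)/2$. Assume these events.

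At least $40\%$ of $Z$ is within $\Delta$ of $r$ in both directions, and so within $2\Delta$ of any one such sample. Hence $30\%$ of $X$ is within $3\Delta$ of $r$ in both directions. This gives $\Delta>0$ and the first size test. Each radius is below $\Delta/2\le f(q_i)$, so the minimality of $k$ gives $|\{F_4\le0\}|\le0.8|X|$.

Call $v$ \emph{unlucky} if the first $i$ with $\dist(q_i,v)-\rho_i\le\Theta$ has $\dist(q_i,v)-\rho_i>0$. By memorylessness this has probability at most $1/100$. Whatever the value of $k$, every vertex with $0<F_4\le\Theta$ is unlucky. With probability at least $14/15$ there are at most $0.15|X|$ unlucky vertices. The same holds for $F_5$, so an attempt succeeds with probability more than $1/2$.

The size tests and the choice of $k$ bound the individual children. A point that misses the chosen band lies in exactly one child. Any point meets that band with probability at most $10/K$, and at most that fraction of the vertices meet it. Since $40/K=1/D$, the first two properties follow.

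Suppose the third child is thin. All its vertices have $f\ge\Delta/2$. Let $v$ have $h$ in-neighbors with $f\ge\Delta/2$ along edges shorter than $\Theta$. If one of them is a candidate, then $F_4(v)\le0$ and $v$ is not in the child. So $v$ contributes at most $h(1-h/|X|)^m\le|X|/m$ short edges in expectation, and none if all vertices are candidates. Conditioning on success at most doubles this. Vertices of the fifth child have $f<\Delta$, hence $f'\ge\Delta$, and the symmetric argument applies. \qed
\end{proof}

\section{Solving the Rebate Problem}
\label{sec:recursion}

We now turn to the recursion. As preprocessing, we apply Lemma~\ref{lem:boxes} to the blocks of $G$. We call the resulting boxes \emph{primary}, and give each of them a search structure. This takes $O(n^2)$ expected time. A \emph{cell} is a pair $(B,v)$, where $B$ is a primary box and $v\in J_B$. Its edges are those of $E_B$ entering $v$, and its \emph{area} is $|I_B|$.

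Let $m=L^{10}$ and $g=L^{2/3}$. A node $X$ of the recursion is a \emph{leaf} if it is thin or $|X|\le\max(10,n/m)$. Any other node is \emph{large} if $|X|\ge n/g$, \emph{small} if $|X|<n/g^2$, and \emph{medium} otherwise.

Each node holds some cells whose columns lie in $X$, and each of these cells is \emph{tied} or \emph{loose}. The root holds all cells, and all are tied. The graph $H_X$ consists of the edges within $X$ that belong to these cells or to the primary residues. At a thin node, $H_X$ keeps only the edges shorter than its parent's $\Theta$.

At a medium or small node we split $H_X$. Each cell passes unchanged to the children containing its column.

At a large node we split the full induced graph $G[X]$ instead. Consider a primary box $B$ with a row in $X$; other boxes have no edges in $X$ and are dropped. Express its bounds $\alpha,\beta$ in terms of $\ell$, shifted so that the least $\alpha_u$ over $u\in I_B\cap X$ is zero. We create a point $z_B$, the \emph{junction} of $B$, by setting
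\[ h(z_B)=\min_{u\in I_B\cap X}\bigl(h(u)+\alpha_u\bigr) \]
for each function $h$ in~\eqref{eq:potentials}. A tied cell $(B,v)$ becomes loose if $h(z_B)+\beta_v\le h(v)$ for one of these functions. A loose cell passes to every child containing $v$. A cell that remains tied passes only to the children containing both $v$ and $z_B$.

Finally, $H_X^+$ is $H_X$ together with \emph{shortcuts} $(r,v)$ and $(v,r)$, of lengths $\dist(r,v)$ and $\dist(v,r)$, for all $v\ne r$. Shortcuts are not passed to children. Listing~\ref{alg:solve} gives the algorithm.

\begin{algorithm}[t]
\caption{Computing a potential for $w$ on $H_X$.}
\label{alg:solve}
\begin{algorithmic}[1]
\IF{$X$ is a leaf}
\STATE List the edges of $H_X$, solve the instance on them by Lemma~\ref{lem:explicit}, and return.
\ENDIF
\STATE Split $X$ and distribute its cells.
\STATE Recursively find a potential for each child's graph $H_Y$. Fail if any child fails.
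\STATE Let $\pi(v)=0$ for every $v\in X$.
\FOR{$O(\log^2m)$ iterations}
\STATE For each child $Y$, update $\pi$ by a search in $H_Y$ with weights $w$.
\STATE Update $\pi$ by a relaxation of $H_X^+$ with weights $w$.
\ENDFOR
\STATE Return $\pi$ if one more relaxation leaves it unchanged. Otherwise fail.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:correct}
Listing~\ref{alg:solve} returns only valid potentials, and never fails on a safe instance.
\end{lemma}

\begin{proof}
The first claim follows from the final test. Suppose the instance is safe. A shortcut either has length $M$ or expands into a path of $G$ of the same length. So every closed walk in $H_X^+$ has $\ell\ge2b$, and none is negative. It suffices to divide any simple $w$-shortest path of $H_X^+$ into $O(\log^2m)$ pieces, each lying in some $H_Y$, with consecutive pieces joined by single edges. The path has at most two shortcuts. After removing them we may consider a shortest path $\Pi$ of $H_X^+$ that lies in $H_X$.

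If $X$ is large, subdivide each edge $(u,v)$ of $\Pi$ whose cell $(B,v)$ remains tied, by inserting $z_B$. Give $(u,z_B)$ length $\alpha_u\ge0$, and give $(z_B,v)$ length $\ell(u,v)-\alpha_u\ge\beta_v$. As the cell remains tied, $h(v)<h(z_B)+\beta_v$ for each $h$ in~\eqref{eq:potentials}. Taking $h=0$ shows that $\beta_v>0$. So all lengths are nonnegative, and each $h$ is still a potential along the subdivided path.

The points before the first central point $p$, and those after the last central point $p'$, all lie in the first child. If no point is central, the entire path does. Let $u$ and $v$ be the nearest vertices at or before $p$ and at or after $p$, respectively. Define $u',v'$ in the same way from $p'$. We may assume that $v$ strictly precedes $u'$, since otherwise there are at most three points from $p$ to $p'$. Let $\Lambda$ be the length of $\Pi$ from $p$ to $p'$, and let $b_0$ be the sum of the rebates from $v$ to $u'$ inclusive.

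Since $p$ is central, and $F_1$ and $-F_2$ are potentials,
\[ \dist(u,r)\le4\Delta+\ell(u,p),\qquad \dist(r,v)\le4\Delta+\ell(p,v), \]
where $\ell(p,p)=0$. The same bounds hold for $u',p',v'$. The part of $\Pi$ from $u$ to $v'$ weighs no more than the detour through $r$, so
\[ \ell(u,p)+\Lambda+\ell(p',v')-b_0-b_{v'}\le\dist(u,r)+\dist(r,v')-b_{v'}. \]
Thus $\Lambda-b_0\le8\Delta$. The closed walk from $r$ to $v$, along $\Pi$ to $u'$, and back to $r$ has length at most $\Lambda+8\Delta$. Safety gives $2b_0\le\Lambda+8\Delta$. Together these bounds give $\Lambda\le24\Delta$.

Clip each $F_i$ to $[0,2\Theta]$, which does not change which points are low or high. Since the clipped function or its negative is a potential, its total variation from $p$ to $p'$ is at most $2\Lambda+2\Theta$. We can therefore cut this stretch greedily into $O(\Delta/\theta)=O(\log^2m)$ pieces, each with length at most $\theta$ and with all five variations at most $\theta$. For each $i$, the points of a piece are all low or all high. Hence the piece, including its junctions, lies in one child $Y$.

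Discard any junctions at the ends of pieces. Consecutive nonempty pieces are then joined by single edges of $H_X$. Each edge within a piece passes to $H_Y$. This holds even if $Y$ is thin, because $\theta<\Theta$. \qed
\end{proof}

\begin{lemma}
\label{lem:explicit}
The rebate problem on an explicitly listed graph with $n'\le n$ vertices and $e'$ edges can be solved in expected time $O((n'+e')L^4)$.
\end{lemma}

\begin{proof}
Run the same recursion with $m=n$, with no boxes or junctions, and with the ordinary version of Dijkstra's algorithm. Thin leaves have no edges, and other leaves have at most ten vertices and are solved by Bellman--Ford. There are $O(L)$ levels. By Lemma~\ref{lem:split}, each vertex, and hence each edge, occurs an expected $O(1)$ times per level. Each node makes an expected $O(L^2)$ searches. \qed
\end{proof}

\begin{lemma}
\label{lem:time}
On an instance that is independent of the preprocessing, Listing~\ref{alg:solve} takes expected time $O^*(n^2/L^{4/3})$.
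\end{lemma}

\begin{proof}
The depth is at most $D=O(\log L)$. By Lemma~\ref{lem:split}, the descendants of any node $X$ at one depth have total size $O(|X|)$, and a given vertex lies in an expected $O(1)$ of them. Each node makes an expected $O^*(1)$ searches, and at most two listings for its thin children. These return exact answers, so their inputs are independent of the search structures.

\emph{Leaves.} The leaves have an expected $O^*(n^2/m)$ edges in total, and the leaves that are not thin have $O^*(n^2/m)$ vertex pairs. We pay $O(L^8)$ per edge for listing, solving, and searching them. This is $O^*(n^2/L^2)$ in all.

\emph{Small nodes.} Each child of a large node stores a table of its cells. So membership in $H_X$ can be tested in constant time, and a search or listing takes $O(|X|^2)$ time directly. The total is $O^*(n^2/g^2)$.

\emph{Large nodes.} There are $O^*(g)$ of these. The primary rectangles have total area $O^*(n^2)$, so by Theorem~\ref{thm:search} each large node costs $O^*(n^2/L^2)$.

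\emph{Medium nodes.} There are $O^*(g^2)$ of these. The residues and the last term of~\eqref{eq:cost} therefore cost $O^*(g^2\eta n^2)$ in total. For a primary box with a tied cell at the node, we use the first bound in the minimum in~\eqref{eq:cost}. For any other box we use the second, which is the area of its loose cells divided by $L$.

Tied cells of $B$ leave a large node only together with $z_B$. By the second property in Lemma~\ref{lem:split}, they reach an expected $O(D)$ medium children of large nodes. Each such child has fewer than $n/g$ vertices, and so has $O(Dg)$ medium descendants. The first bound thus contributes $O^*(gn^2/L^2)$.

A cell that becomes loose at a large node $X$ is an open column for $x=-h$ and $y=h$, extended by $-\infty$ outside $X$, for some $h$ in~\eqref{eq:potentials}. The function $h$ is a potential on all of $G[X]$. It is also independent of the primary boxes, because $X$ and its ancestors were split using full induced graphs. So by Lemma~\ref{lem:boxes} the cells loosened at $X$ have expected area $O^*(n^2/L)$. Given the split of $X$, the column of each lies in an expected $O(D)$ descendants. Summing over large nodes, the second bound also contributes $O^*(gn^2/L^2)$.

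With $g=L^{2/3}$ and $\eta=L^{-3}$, every term is $O^*(n^2/L^{4/3})$. \qed
\end{proof}

\begin{theorem}
\label{thm:approx}
For any real metric and $0<\varepsilon\le1/2$, a star and an upper bound $\bar\lambda\le(1+\varepsilon)\lambda^*$ on its dilation can be computed in expected time
\[ O(n^2)+O^*\bigl(n^2\log(1/\varepsilon)/L^{4/3}\bigr). \]
\end{theorem}

\begin{proof}
Preprocess once and apply Theorem~\ref{thm:reduction}. The search in each round costs $O^*(n^2/L^2)$. Which instances are tried may depend on the primary boxes, but the list containing them does not. So we sum Lemma~\ref{lem:time} over the whole list. Genericity was used only to bound the number of entries read. If it fails, which has probability at most $n^{-2}$, a round still takes expected time $n^{2+o(1)}$. \qed
\end{proof}

\section{Extracting the Exact Edge Weights}
\label{sec:exact}

It remains to pass from an approximation to the optimum. In this section $n$ is again the number of sites, $N=2n$, and the distances are integers at most $U$, where $U\geq 2$. Note that $\lambda^*\le U$.

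\begin{lemma}
\label{lem:round}
From a star with a dilation bound $\bar\lambda\le(1+\varepsilon)\lambda^*$, where $\varepsilon=(NU)^{-4}$, we can compute $\lambda^*$ and an optimal star. This takes $O(n+\log U)$ arithmetic operations and $O(n\log n)$ comparisons.
\end{lemma}

\begin{proof}
Some simple cycle of $G_d(\lambda^*)$ has weight zero, so $\lambda^*=p/q$ with $q\le nU$. Since $|\bar\lambda-p/q|<1/(2(nU)^2)$, continued fractions recover $p/q$.

The graph $G_d(\lambda^*)$, with weights multiplied by $q$, has integer weights $w$. Lemma~\ref{lem:ew} turns the given star into a function $\phi$ with $\phi(v)-\phi(u)<w(u,v)+1/N$ on every edge. The $N$ fractional parts of $\phi$ leave a circular gap of at least $1/N$. Add a constant to $\phi$ so that all of them are at most $1-1/N$. Then $\lfloor\phi\rfloor$ is a potential for $w$. Divide it by $q$ and apply Lemma~\ref{lem:ew}. \qed
\end{proof}

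The same method handles a second family of parametric graphs, which we need for long inputs.

\begin{theorem}
\label{thm:sssp}
Let a loopless graph on $n$ vertices have weights $r_{uv}+\lambda t_v$, where the $r_{uv}$ and $t_v>0$ are integers of magnitude $n^{O(1)}$. If it has a cycle, the least $\lambda$ that admits a potential, and such a potential, can be found in $O(n^2)$ expected time. In particular, this bound holds for minimum cycle mean, negative cycle detection, and single-source shortest paths with polynomially bounded integer weights.
\end{theorem}

\begin{proof}
Set $r_{uv}=0$ on non-edges and let $a_{uv}=r_{uv}+\xi uv$, for a sufficiently small $\xi=n^{-O(1)}$. This matrix is generic. Use the loop of Theorem~\ref{thm:reduction}, starting from $\delta=1+\max|r_{uv}|$, $\lambda=3\delta$, and the zero potential, and allowing $\lambda$ to have either sign. In place of Lemma~\ref{lem:step}, let $\ell(u,v)$ be the current reduced weight plus $\delta t_v$, and let $b_v=2\delta t_v$. A solution gives a potential at $\lambda-\delta$, and the instance is safe if $\lambda-3\delta$ admits a potential.

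After $O(\log n)$ rounds, round as in Lemma~\ref{lem:round}. With all $t_v=1$, the answer is the negative of the minimum cycle mean. If that mean is nonnegative, the potential is valid for $r$, and Dijkstra's algorithm finds shortest paths. Acyclic graphs are handled by topological sorting. \qed
\end{proof}

For long inputs we count operations on words of $\Theta(\log n)$ bits. Each distance occupies $O(k)$ words, where $k=\lceil\log U/\log n\rceil$.

\begin{theorem}
\label{thm:long}
If $U\le2^n$, an optimal star can be computed in an expected $O(n^2k)$ word operations.
\end{theorem}

\begin{proof}
Numbers of $O(k)$ words can be multiplied and divided in $O(k\log 2k)=O(n)$ word operations~\cite[Sect.~4.3.3]{Knuth}. First apply Theorem~\ref{thm:approx} with $\varepsilon=N^{-10}$, choosing $\lambda_1$ to be a power of two found from leading bits. That run multiplies and divides only by integers of $O(\log n)$ bits and by powers of two, so it takes $O(n^2k)$ word operations.

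We then maintain $\lambda$, $c$, and $W$. The \emph{slack} $r_e$ is $c_u+c_v-d_{uv}$ for a fixed edge and $\lambda d_{uv}-c_u-c_v$ for a parametric edge. The invariants are
\[ \lambda\le\lambda^*\le(1+N^{-9})\lambda,\qquad r_e\ge-W\text{ for every edge }e. \]
The first run provides them with $W=2U^2$. Long numbers are kept to $O(\log(nU))$ binary places, with $\lambda$ rounded down, so that rounding errors are negligible beside $W/N^3$.

An edge and its symmetric partner are \emph{retired} once their slack is found to exceed $N^2W$. The others are \emph{live}, and have slack at most $2N^2W$. Below, $\lambda$ never decreases, and all future changes to a value $c_v$ total at most $NW$. So retired edges keep positive slack.

Each \emph{epoch} proceeds as follows. Let $T$ be the maximum of $W$ and the values $\lambda d_{uv}$ on live parametric edges. Put $\mu=W/N^3$ and $\nu=T/N^9$. For each live edge choose a multiple $\tilde r_e$ of $\mu$ in $[r_e+\mu,r_e+3\mu]$. A site $v$ on a live parametric edge has $-W/2\le c_v\le3T$. Round $\max(c_v,0)$ up, by at most $2\nu$, to a positive multiple $t_v$ of $\nu$. For other sites put $t_v=\nu$.

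Give live fixed edges the auxiliary weight $\tilde r_e$, and live parametric edges the weight $\tilde r_e+\gamma(t_u+t_v)$. Cycle weights are the same as if each edge had the slope $t_v$ of its head. So after rescaling, Theorem~\ref{thm:sssp} finds the least $\gamma\ge0$ with no negative cycle. Replacing $\lambda$ by $(1+\gamma)\lambda$ changes a parametric slack to
\[ r_e+\gamma r_e+\gamma(c_u+c_v). \]
At $\gamma^*=\lambda^*/\lambda-1\le N^{-9}$ this is at most the auxiliary weight. Hence $\gamma\le\gamma^*$. There are two cases.
\begin{enumerate}
\item Suppose $\gamma T\le N^6W$. Multiply $\lambda$ by $1+\gamma$. The auxiliary weights exceed the new slacks by at most $3\mu+2\gamma W+4\gamma\nu\le8\mu$. They are at least $-W$, so shortest paths from all-zero labels give a potential $\pi$ with values in $[-NW,0]$. Add $(\pi(\underline v)-\pi(\overline v))/2$ to $c_v$. As in Lemma~\ref{lem:ew}, all live slacks are now at least $-8\mu$. Divide $W$ by $N$.
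\item Otherwise $T>W$. Multiply $\lambda$ by $1+N^6W/T$, which is less than $1+\gamma$. Every live parametric edge with $\lambda d_{uv}\ge T/N$ gains slack at least $N^5W$ and is retired. So the largest distance on a live parametric edge falls by a factor of $N$.
\end{enumerate}
After $O(k)$ epochs we have $2W\le(NU)^{-4}$. Adding $W/2$ to each $c_v$ gives a star of dilation at most $\lambda+2W$, and Lemma~\ref{lem:round} finishes.

It remains to carry out an epoch in $O(n^2)$ time. We radix sort the distances once in order to maintain $T$. After either case, the previously live slacks have magnitude $O(N^7W)$, and we need them only to accuracy a small fraction of $W/N^3$. By modular arithmetic, a fixed slack is therefore determined by a window of $O(\log n)$ bits of $c_u$, $c_v$, and $d_{uv}$. A parametric slack is $\lambda(d_{uv}-c_u/\lambda-c_v/\lambda)$, and is found in the same way using the leading bits of $\lambda$. So an epoch needs $O(1)$ word operations per edge and $O(n)$ long operations. \qed
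\end{proof}

\section{Conclusion}

We can now state the main result in full.

\begin{theorem}
\label{thm:main}
Given the distance matrix of an $n$-point metric space, Las Vegas algorithms achieve the following expected running times.
\begin{enumerate}
\item If the distances are integers at most $U$, where $2\le U\le2^n$, a star of exactly minimum dilation is found in $O(n^2\lceil\log U/\log n\rceil)$ operations on $\Theta(\log n)$-bit words. For $U=n^{O(1)}$ this is $O(n^2)$.
\item For arbitrary real distances and $0<\varepsilon\le 1/2$, a star of dilation at most $(1+\varepsilon)\lambda^*$ is found in $O(n^2+n^2\log(1/\varepsilon)/\log^{1.3}n)$ arithmetic operations and comparisons. For $\varepsilon\ge2^{-\log^{1.3}n}$ this is $O(n^2)$.
\end{enumerate}
The first bound is optimal, as is the second whenever it is $O(n^2)$.
\end{theorem}

\begin{proof}
The upper bounds are Theorems~\ref{thm:long} and~\ref{thm:approx}. For the lower bounds, let all distances equal $A$, so that $\lambda^*=1$. Raising one distance to any value up to $2A$ leaves a metric. A star of dilation below two for the original input is invalid if one distance is raised to $2A$, so every distance must be read. An optimal star is invalid if one distance is raised at all. Taking $A$ to be the largest power of two at most $U/2$, we see that an exact algorithm must read the lowest $\log_2A$ bits of every distance. \qed
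\end{proof}

The constants in our construction are far too large for practical use. We have also not shown that an exactly optimal star for arbitrary real distances can be found in $O(n^2)$ arithmetic operations, or that randomness can be avoided. We leave both questions open.

\end{document}
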